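\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\Diamond$\vspace{1em}}
\newcommand{\cP}{\mathcal{P}}

\title{Decomposing graphs of small maximum degree\\ into few cycles and edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akbari, Aloni, Beikmohammadi and Clow asked for a proof that a graph on $n$ vertices can be decomposed into at most $n-1$ cycles and edges whenever it has maximum degree five, is $6$-regular or is $8$-regular. We solve this problem, and obtain the same bound for all Eulerian graphs of average degree at most ten.
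\end{abstract}

\section{Introduction}

To \emph{decompose} a graph into cycles and edges is to partition its edge set so that each part is a single edge or the edge set of a cycle. Erd\H{o}s and Gallai conjectured that $O(n)$ parts suffice for every graph on $n$ vertices, see~\cite{EGP}. After progress by Conlon, Fox and Sudakov~\cite{CFS} and by Buci\'c and Montgomery~\cite{BM}, this was recently proved by OpenAI~\cite{OAI} and independently by Kim (see~\cite{LY}). The best constant is unknown, and Erd\H{o}s~\cite{Erdos} showed that it is at least $3/2$.

A tree needs $n-1$ parts, so this is the best bound possible for any class containing the paths. Pyber~\cite{Pyber} proved that $n-1$ cycles and edges always suffice if they may overlap. For decompositions, the bound already fails at maximum degree $7$. Indeed, each vertex of degree $3$ in $K_{3,7}$ must meet a part that is a single edge. If there are $s\geq7$ such parts, then there are at least $s+(21-s)/6>9$ parts in all. On the positive side, Akbari, Aloni, Beikmohammadi and Clow obtained the following.

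\begin{theorem}\emph{\cite{AABC}}
Every graph on $n$ vertices with maximum degree at most $4$ can be decomposed into at most $n-1$ cycles and edges.
\end{theorem}

They left the next cases open.

\begin{problem}\label{prob}\emph{\cite{AABC}}
Prove the same bound for graphs of maximum degree $5$, for $6$-regular graphs and for $8$-regular graphs.
\end{problem}

A graph is \emph{even} if all its degrees are even. Haj\'os conjectured that $(n-1)/2$ cycles suffice to decompose an even graph on $n$ vertices. We use two known cases of this conjecture. The first is due to Granville and Moisiadis and to Favaron and Kouider, and the second to Fuchs, Gellert and Heinrich.

\begin{theorem}\label{thm:hajos}\emph{\cite{GM,FK,FGH}}
Let $H$ be an even graph on $n$ vertices. If $H$ has maximum degree at most $4$, or pathwidth at most $6$, then $H$ can be decomposed into at most $(n-1)/2$ cycles.
\end{theorem}

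Our main result settles the first case of Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
Every graph on $n$ vertices with maximum degree at most $5$ can be decomposed into at most $n-1$ cycles and edges.
\end{theorem}

The two regular cases are easier. They are contained in the next statement, which we deduce from known results in Section~\ref{sec:even}.

\begin{theorem}\label{thm:even}
Every even graph with $n$ vertices and at most $11(n-1)/2$ edges can be decomposed into at most $n-1$ cycles. In particular, this holds for even graphs of average degree at most $10$.
\end{theorem}

For Theorem~\ref{thm:main}, we take as single edges a smallest set $J$ such that $G-J$ is even. Applying Theorem~\ref{thm:hajos} directly to $G-J$ is not enough, because $J$ can have many more than $n/2$ edges. For instance, it has at least $5n/8$ edges when $G$ is bipartite with degree $3$ on one side and degree $5$ on the other. We use a theorem of Seb\H{o} to trace this excess to edge cuts of size $3$, and we exclude two configurations involving such cuts from a minimal counterexample. The remaining excess is paid for by vertices of degree $2$ in $G-J$, which we suppress before applying Theorem~\ref{thm:hajos}.

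The proof works for \emph{every} smallest set $J$, and in this stronger form the degree bound is best possible. In $K_{3,6}$, the six edges at one vertex form such a set, and the other edges need three cycles, giving $n$ parts. A different choice of $J$ gives $n-1$ parts, so at maximum degree $6$ the set $J$ would have to be chosen with care. We do not settle this case. By Theorem~\ref{thm:main} and the example of $K_{3,7}$, it is the only maximum degree still undecided.

\begin{question}
Can every graph on $n$ vertices with maximum degree $6$ be decomposed into at most $n-1$ cycles and edges?
\end{question}

\section{Definitions and notation}

Graphs and multigraphs are finite and have at least one vertex. A \emph{graph} is simple. A \emph{multigraph} may have loops and parallel edges, which form cycles of length $1$ and $2$. We write $\delta(X)$ for the set of edges with exactly one end in a vertex set $X$. For an even graph $H$, we write $c(H)$ for the least number of cycles into which $H$ can be decomposed.

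Let $J$ be a set of edges of a multigraph $G$. Give weight $-1$ to the edges of $J$ and weight $1$ to all others. The \emph{weight} of a path or cycle is the total weight of its edges, and $J$ is a \emph{join} of $G$ if no cycle has negative weight. The following observation is classical.

\begin{proposition}\label{prop:join}
If $J$ is a smallest set of edges such that $G-J$ is even, then $J$ is a join of $G$.
\end{proposition}

\begin{proof}
For every cycle $C$, deleting the symmetric difference $J\triangle E(C)$ also leaves all degrees even. The size of this set is $|J|$ plus the weight of $C$.
\end{proof}

For a partition $\cP$ of $V(G)$, let $G/\cP$ be the multigraph obtained by identifying each class to a single vertex. All edges are kept, so an edge inside a class becomes a loop. We call $\cP$ \emph{admissible} if $J$ is a join of $G/\cP$. In that case no edge of $J$ lies inside a class.

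\begin{proposition}\label{prop:adm}
If $\cP$ is admissible, then $J$ is a join of $G$, and every path of $G$ with both ends in the same class has non-negative weight.
\end{proposition}

\begin{proof}
Such a path, or a cycle of $G$, becomes a closed trail in $G/\cP$. The edges of a closed trail can be partitioned into cycles, each of which has non-negative weight.
\end{proof}

Let $A\in\cP$. A \emph{branch} at $A$ is the union of the classes in one component of $(G/\cP)-A$. If $K$ is a branch at $A$, then every edge of $\delta(K)$ has an end in $A$. An admissible partition is \emph{tight} if $\delta(K)$ contains exactly one edge of $J$ for every branch $K$ at every class.

Partitions of this kind come from the theory of minimum $T$-joins, see Frank, Seb\H{o} and Tardos~\cite{FST} and Seb\H{o}~\cite{Sebo88}. We obtain them from the following case of Seb\H{o}'s structure theorem for distances.

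\begin{theorem}\label{thm:sebo}\emph{\cite{Sebo90}}
Let $J$ be a join of a connected graph $Q$, and let $r\in V(Q)$. Let $U$ be the set of vertices joined to $r$ by a path of negative weight. If $D$ is the vertex set of a component of $Q[U]$, then $\delta(D)$ contains exactly one edge of $J$.
\end{theorem}

Theorem~\ref{thm:sebo} also applies to multigraphs. Indeed, a join contains no loop and no two parallel edges. We may therefore delete the loops and keep one lightest edge of each parallel class, without changing $J$, $U$ or the sets $D$.

\begin{proposition}\label{prop:tight}
If $J$ is a join of a connected multigraph $G$, then there is a tight partition.
\end{proposition}

\begin{proof}
The partition into singletons is admissible. Let $\cP$ be an admissible partition with as few classes as possible, and let $Q=G/\cP$. Merging two distinct classes $A$ and $B$ creates a cycle of negative weight. Its edges do not form a cycle in $Q$, so they form a path from $A$ to $B$. Hence, when Theorem~\ref{thm:sebo} is applied to $Q$ with $r=A$, we have $U=V(Q)\setminus\{A\}$. Its conclusion is the required property of the branches at $A$.
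\end{proof}

We now define the objects on which the induction is carried out. A \emph{marked graph} is a pair $(G,J)$, where $G$ is a loopless multigraph of maximum degree at most $5$, the set $J$ is a join of $G$, and $G-J$ is simple and even. We write $H=G-J$ and $n=|V(G)|$. Note that $H$ has maximum degree at most $4$. The \emph{cost} of $(G,J)$ is $|J|+c(H)$, and $(G,J)$ is \emph{good} if its cost is at most $n-1$.

Fix a tight partition $\cP$ of a marked graph, and let $A\in\cP$. A \emph{satellite} of $A$ is a vertex $s$ of degree $3$ in $G$ such that $\{s\}$ is a branch at $A$. It meets one edge of $J$ and two edges of $H$, and all three lead to $A$. As $H$ is simple, this forces $|A|\geq2$. Each satellite forms a class by itself, so no two satellites are adjacent.

A \emph{link} between distinct vertices $a,b\in A$ is either an edge $ab$ of $H$, or a path $asb$ of $H$ in which $s$ is a satellite. Distinct links share no edge and no internal vertex.

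\section{Main Result}

We show that every marked graph is good. The first step is to restrict the structure of a minimal exception.

\begin{lemma}\label{lem:red}
Among the marked graphs that are not good, let $(G,J)$ have the fewest vertices. Then $G$ is $2$-connected, and for every tight partition $\cP$, neither of the following configurations occurs:
\begin{enumerate}[\normalfont$C_1$:]
\item A branch $K$ such that $|\delta(K)|=3$ and $2\leq|K|\leq n-2$.
\item Two vertices of the same class with three links between them.
\end{enumerate}
\end{lemma}

\begin{proof}

\begin{claim}\label{cl:conn}
$G$ has at least three vertices and is $2$-connected.
\end{claim}

\begin{proofclaim}
If $n\leq2$, then $H$ has no edges and $|J|\leq n-1$, so $(G,J)$ is good. Thus $n\geq3$. If $G$ is disconnected or has a cut-vertex, then it is the union of two multigraphs with at most one common vertex, of orders $n_1,n_2<n$. Every cycle of $H$ lies in one of them, so both inherit the structure of a marked graph. Both are good by minimality. Hence $(G,J)$ has cost at most $n_1+n_2-2\leq n-1$, a contradiction.
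\end{proofclaim}

\begin{claim}\label{cl:cut}
Configuration $C_1$ does not occur.
\end{claim}

\begin{proofclaim}
Let $K$ be such a branch at a class $A$, and let $e$ and $f$ be the two edges of $H$ in $\delta(K)$. Set $X_1=K$ and $X_2=V(G)\setminus K$. For $i\in\{1,2\}$, form $G_i$ by identifying all vertices outside $X_i$ to one vertex $z_i$ and deleting the resulting loops. Let $J_i=J\cap E(G_i)$ and $H_i=G_i-J_i$. Then $G_i$ has $|X_i|+1<n$ vertices and maximum degree at most $5$, and all degrees of $H_i$ are even.

We check that $J_i$ is a join of $G_i$. Only cycles through $z_i$ need attention. A cycle of $G_1$ through $z_1$ corresponds in $G$ to a cycle or to a path with both ends in $A$. A cycle of $G_2$ through $z_2$ consists of two edges of $\delta(K)$, at most one of which is in $J$, and a possibly trivial path of $G$ with both ends in $A$. In both cases the weight is non-negative by Proposition~\ref{prop:adm}. So $(G_i,J_i)$ is a marked graph whenever $e$ and $f$ have distinct ends in $X_i$, and its cost is then at most $|X_i|$ by minimality.

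Suppose first that $e$ and $f$ have no common end. Take optimal cycle decompositions of $H_1$ and $H_2$. The cycle through $z_1$ and the cycle through $z_2$ combine into a single cycle of $H$ through $e$ and $f$. Thus $c(H)\leq c(H_1)+c(H_2)-1$. As $|J|=|J_1|+|J_2|-1$, the cost of $(G,J)$ is at most $|X_1|+|X_2|-2=n-2$, a contradiction.

Suppose now that $e$ and $f$ have a common end $v\in X_i$, and let $j=3-i$. Their ends in $X_j$ are distinct because $H$ is simple, so $(G_j,J_j)$ has cost at most $|X_j|$. When $z_j$ is read as $v$, every cycle of $H_j$ is a cycle of $H$. Moreover $H[X_i]$ is even, so $G[X_i]$ with its edges from $J$ is a marked graph, of cost at most $|X_i|-1$. The edge sets of $G_j$ and $G[X_i]$ partition $E(G)$. Hence $(G,J)$ has cost at most $n-1$, again a contradiction.
\end{proofclaim}

\begin{claim}\label{cl:links}
Configuration $C_2$ does not occur.
\end{claim}

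\begin{proofclaim}
Let $L_1,L_2,L_3$ be links between $a,b\in A$, chosen to include the edge $ab$ if $H$ has this edge. Let $S$ be the set of satellites on these links, so that $|S|\in\{2,3\}$. Let $J_S$ be the set of edges of $J$ that meet $S$. There are $|S|$ of them, and each has its other end in $A$.

Both $a$ and $b$ have degree $4$ in $H$, so each meets at most one edge of $J$. Let $aa'$ and $bb'$ be the edges of $H$ at $a$ and $b$ that lie on none of the three links. By the choice of the links, $a',b'\notin S\cup\{a,b\}$.

We first arrange that every edge of $J$ meeting $\{a,b\}$ belongs to $J_S$. Suppose that $a$ meets an edge $g\in J\setminus J_S$. Then no edge of $J_S$ meets $a$, and at most one meets $b$. So some $h\in J_S$ has an end $x\in A\setminus\{a,b\}$. Move the end of $g$ from $a$ to $x$, and the end of $h$ from $x$ to $a$. This creates no loop, since the other ends of $g$ and $h$ lie outside $A$. It leaves all degrees, the graph $H$ and the multigraph $G/\cP$ unchanged. By Proposition~\ref{prop:adm}, the result is a marked graph with the same order and cost, and we work with it in place of $(G,J)$. We then do the same at $b$ if necessary, which does not affect the edges at $a$.

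Form $G'$ by deleting $S\cup\{a,b\}$ from $G$ and, if $a'\neq b'$, adding a new vertex $z$ with edges $za'$ and $zb'$. Let $J'=J\setminus J_S$ and $H'=G'-J'$. By the previous paragraph, $J'\subseteq E(G')$. Also $G'$ has maximum degree at most $5$, and $H'$ is simple and even.

Restrict $\cP$ to the remaining vertices, placing $z$ in the class $A$ if $z$ exists. The resulting quotient of $G'$ is a subgraph of $G/\cP$, with $za'$ and $zb'$ in the roles of $aa'$ and $bb'$. So $J'$ is a join of $G'$ by Proposition~\ref{prop:adm}. Thus $(G',J')$ is a marked graph, and it is good by minimality.

Take an optimal cycle decomposition of $H'$. If $a'=b'$, add the cycle $L_1\cup L_2$ and the cycle formed by $a'a$, $L_3$ and $bb'$. This decomposes $H$. The cost has increased by at most $|S|+2$, which equals $n-|V(G')|$.

If $a'\neq b'$, replace the subpath $a'zb'$ of the cycle through $z$ by the path formed by $a'a$, $L_3$ and $bb'$, and add the cycle $L_1\cup L_2$. This also decomposes $H$. The cost has increased by at most $|S|+1$, which again equals $n-|V(G')|$. In both cases $(G,J)$ is good, a contradiction.
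\end{proofclaim}

Claims~\ref{cl:conn},~\ref{cl:cut} and~\ref{cl:links} together prove the lemma.
\end{proof}

Call an unordered pair of vertices in the same class \emph{open} if they are joined by a link but are not adjacent in $H$. Without $C_1$ and $C_2$, the number of open pairs controls the size of $J$.

\begin{lemma}\label{lem:count}
Let $(G,J)$ be a $2$-connected marked graph on $n\geq3$ vertices, and let $\cP$ be a tight partition for which neither $C_1$ nor $C_2$ occurs. If there are $p$ open pairs, then
\[
|J|\leq\frac n2+\frac{2p}5 .
\]
\end{lemma}

\begin{proof}
For $A\in\cP$, let $q(A)$ be the number of branches at $A$, and let $p(A)$ be the number of open pairs in $A$. Since $\cP$ is tight, exactly $q(A)$ edges of $J$ meet $A$. Every edge of $J$ meets two classes, so $2|J|=\sum_{A\in\cP}q(A)$. It is therefore enough to show that every class satisfies
\begin{equation}\label{eq:class}
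q(A)\leq|A|+\tfrac45\,p(A).
\end{equation}
If $|A|=1$, then $q(A)\leq1$ because $G$ has no cut-vertex. So let $|A|\geq2$.

Let $K$ be a branch at $A$. The cut $\delta(K)$ contains one edge of $J$ and an even number of edges of $H$. As $G$ has no cut-edge, $|\delta(K)|$ is odd and at least $3$. Since $|K|\leq n-2$ and $C_1$ does not occur, either $K$ consists of a satellite or $|\delta(K)|\geq5$.

Let $t$ be the number of satellites of $A$, and let $e$ be the number of edges with both ends in $A$. Summing the degrees of the vertices of $A$ gives
\[
5|A|\geq2e+3t+5\bigl(q(A)-t\bigr),\qquad\text{that is,}\qquad q(A)\leq|A|+\tfrac25(t-e).
\]
Each satellite of $A$ lies on a link between two vertices of $A$. As $C_2$ does not occur, a pair adjacent in $H$ accounts for at most one satellite, and an open pair for at most two. Hence $t\leq e+2p(A)$, which gives~\eqref{eq:class}.
\end{proof}

It remains to combine the two lemmas.

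\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:join}, a graph of maximum degree at most $5$ becomes a marked graph when $J$ is any smallest set of edges whose deletion leaves an even graph. So it suffices to show that every marked graph is good.

Suppose not, and let $(G,J)$ be an exception with the fewest vertices. By Lemma~\ref{lem:red} and Proposition~\ref{prop:tight}, it is $2$-connected and has a tight partition for which neither $C_1$ nor $C_2$ occurs. Let $p$ be the number of open pairs. For each open pair $\{a,b\}$, choose one link $asb$, delete $s$ from $H$ and add the edge $ab$. The chosen satellites are distinct and pairwise non-adjacent. The added edges are distinct and were not in $H$. We therefore obtain a simple even graph $H^*$ on $n-p$ vertices, with maximum degree at most $4$.

Since $H$ is a subdivision of $H^*$, Theorem~\ref{thm:hajos} gives $c(H)\leq(n-p-1)/2$. By Lemma~\ref{lem:count},
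\[
|J|+c(H)\leq\frac n2+\frac{2p}5+\frac{n-p-1}2=n-\frac12-\frac p{10}<n .
\]
The cost is an integer, so $(G,J)$ is good, a contradiction.
\end{proof}

\section{Even graphs}\label{sec:even}

We follow the classical approach of Erd\H{o}s and Gallai, which removes longest cycles one at a time, but we stop as soon as all remaining cycles are short. Besides Theorem~\ref{thm:hajos}, we need their bound on the number of edges and a theorem of Bria\'nski, Joret, Majewski, Micek, Seweryn and Sharma.

\begin{theorem}\label{thm:circ}
Let $\ell\geq2$, and let $H$ be a graph on $n$ vertices with no cycle of length greater than $\ell$.
\begin{enumerate}[\normalfont(i)]
\item \emph{\cite{EG}} $H$ has at most $\ell(n-1)/2$ edges.
\item \emph{\cite{BJMMSS}} If $H$ is $2$-connected, then it has treedepth at most $\ell$, and hence pathwidth at most $\ell-1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
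We may assume $n\geq2$. Set $N=(n-1)/2$ and $\varphi(x)=\int_0^x g(y)\,dy$, where
\[
g(y)=\begin{cases}
1/3 & \text{if } 0<y\leq3N,\\
1/8 & \text{if } 3N<y\leq8N,\\
1/\lceil y/N\rceil & \text{if } y>8N.
\end{cases}
\]
We prove by induction on $m$ that $c(H)\leq\varphi(m)$ for every even graph $H$ with $n$ vertices and $m$ edges.

Suppose that $H$ has no cycle of length greater than $7$. Each block $B$ of $H$ that contains an edge is even and $2$-connected. It has pathwidth at most $6$ by Theorem~\ref{thm:circ}(ii), so $c(B)\leq(|V(B)|-1)/2$ by Theorem~\ref{thm:hajos}. Summing over the blocks gives $c(H)\leq N$. Every cycle has at least three edges, so $c(H)\leq\min\{m/3,N\}\leq\varphi(m)$.

Otherwise, a longest cycle $C$ of $H$ has length $\ell\geq8$. By Theorem~\ref{thm:circ}(i) we have $m\leq\ell N$, so $g\geq1/\ell$ throughout $(0,m]$. Applying induction to $H-E(C)$ gives $c(H)\leq\varphi(m-\ell)+1\leq\varphi(m)$.

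For $m\leq11N$ we conclude that
\[
c(H)\leq\varphi(11N)=\Bigl(1+\frac58+\frac19+\frac1{10}+\frac1{11}\Bigr)N<2N=n-1 .
\]
Finally, suppose that the average degree is at most $10$. If $n\geq11$, then $m\leq5n\leq11N$. If $n\leq10$, then $m\leq\binom n2=nN\leq11N$.
\end{proof}

\end{document}
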